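\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem*{mainTeo}{Main Theorem}
\newtheorem*{mainLem}{Main Lemma}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cbA}{\bar{\mathcal{A}}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Total disconnectedness of the quotient Aubry set]
{An elementary proof of the total disconnectedness of the quotient Aubry set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sorrentino's theorem that the quotient Aubry set of a
Tonelli Lagrangian on a compact $d$-manifold, at the Liouville class, is totally
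disconnected when $L(x,0)$ is of class $C^{2d-2}$. Near each point of the Aubry
set, we compare Mather's pseudometric with an explicit function built from one
Taylor polynomial. The proof needs no decomposition of the Aubry set, no
induction on the dimension and no weak KAM theory.
\end{abstract}

\maketitle

\section{Introduction.}

The quotient Aubry set is a metric space that comes from Mather's variational
construction of connecting orbits \cite{Mather93}. Mather proved that it is
totally disconnected in low dimension \cite{Mather03}. On the other hand, for
$d\geq 3$ he found mechanical Lagrangians on the $d$-torus, with potential of
class $C^{2d-3,1-\e}$, for which it is an interval \cite{Mather04}. Sorrentino
\cite{Sorrentino} showed that $2d-2$ derivatives restore total
disconnectedness, for a family of Lagrangians containing the mechanical and the
symmetrical ones. The purpose of this note is to give a simpler proof of his
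theorem, under the same hypotheses.

We know of two earlier proofs. Both reduce the theorem to a statement of
Morse--Sard type: if $U\geq 0$ is of class $C^{2d-2}$ and
$\|du\|\leq C\sqrt U$, then $u$ maps $\{U=0\}$ to a null set. Both make this
reduction through the $C^1$ critical subsolutions of Fathi and Siconolfi
\cite{FS}. Sorrentino then stratifies $\{U=0\}$ by order of flatness and argues
by induction on $d$. This requires a version of the Kneser--Glaeser composition
theorem that preserves positivity, which he obtains by reworking Whitney's
extension theorem. The independent proof of Fathi, Figalli and Rifford
\cite[Theorem 1.2]{FFR} is shorter. It relies on Norton's form of the Morse
vanishing lemma \cite{Morse,Norton}, which is proved by a double induction and
splits $\{U=0\}$ into countably many pieces lying on embedded $C^1$ discs. A
H\"older estimate is then proved on each piece, and a lemma of Ferry concludes.
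Their result also covers the class $C^{2d-3,1}$ and bounds the Hausdorff
dimension of the quotient; we do not pursue these refinements.

In both proofs the hard work lies in breaking $\{U=0\}$ into pieces and
controlling $U$ along them. We show that this can be avoided, because the
estimate
\[
u(y)-u(x)=o\big(\dist(x,y)^d\big)\qquad\text{as } y\to x \text{ in } \{U=0\}
\]
holds at \emph{every} zero $x$ of $U$. To prove it, we write down a function $G$
in terms of the Taylor polynomial of $U$ at $x$, and look at a maximum point of
$u-KG$ for a small constant $K$. Apart from calculus, this uses only the fact
that $n+1$ rational functions of $n$ variables are algebraically dependent. The
theorem follows from the estimate by repeatedly bisecting a cube. Since $u$ need
not be differentiable, we can take for $u$ Mather's pseudodistance from a point,
and subsolutions never appear.

The closest precedent for this approach is the proof of the classical
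Morse--Sard theorem by Moreira and Ruas \cite{MR}. They replace Morse's
decomposition by a pointwise estimate, obtained by applying the
Bochnak--\L ojasiewicz inequality \cite{BL} to a Taylor polynomial. (Polynomial
approximation was used earlier in such problems by Yomdin \cite{Yomdin}.) Their
argument expands the function whose values are being measured, and our $u$ is
not smooth enough for that. We add two ingredients. The first is the comparison
function $G$, which transfers information from $U$ to $u$. The second is a
substitute for the Bochnak--\L ojasiewicz inequality that is proved in a few
lines, without the curve selection lemma.

\section{The Aubry set and the quotient Aubry set.}

Throughout, $M$ is a compact connected smooth manifold without boundary, of
dimension $d\geq1$. We fix a Riemannian metric, with norm $\|\cdot\|$ and
distance $\dist$. A \emph{Tonelli Lagrangian} is a $C^2$ function
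$L:{\rm T}M\to\R$ whose restriction to each fiber is superlinear and has
positive definite Hessian.

For a closed $1$-form $\eta$ with cohomology class $c$, put
$L_\eta(x,v)=L(x,v)-\langle\eta(x),v\rangle$ and
\[
h_{\eta,t}(x,y)=\inf_\gamma\int_0^t L_\eta(\gamma,\dot\gamma),
\qquad
h_\eta(x,y)=\liminf_{t\to+\infty}\big(h_{\eta,t}(x,y)+\alpha(c)t\big).
\]
Here $\gamma:[0,t]\to M$ ranges over the piecewise $C^1$ paths from $x$ to $y$,
and $\alpha$ is Mather's $\alpha$-function. The \emph{Peierls barrier} $h_\eta$
is finite and satisfies the triangle inequality \cite{Mather93}. These two facts
underlie the next definition, and they are all that we take from Aubry--Mather
theory.

\begin{Def}
Let $\delta_c(x,y)=h_\eta(x,y)+h_\eta(y,x)$. This is a pseudometric on the
\emph{Aubry set} $\cA_{L,c}=\{x\in M:\ \delta_c(x,x)=0\}$. The associated metric
space $(\cbA_{L,c},\bar\delta_c)$ is the \emph{quotient Aubry set}.
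\end{Def}

For $p,y,z\in M$ and $T>0$, concatenation of paths gives
\begin{align*}
h_\eta(p,z)&\leq h_\eta(p,y)+h_{\eta,T}(y,z)+\alpha(c)T,\\
h_\eta(z,p)&\leq h_\eta(y,p)+h_{\eta,T}(z,y)+\alpha(c)T.
\end{align*}
Adding these, and then exchanging $y$ and $z$, we obtain
\begin{equation}\label{concat}
|\delta_c(p,z)-\delta_c(p,y)|\leq h_{\eta,T}(y,z)+h_{\eta,T}(z,y)+2\alpha(c)T.
\end{equation}

\begin{Def}
The \emph{slope} of a function $u:M\to\R$ at $y$ is
\[
|\nabla u|(y)=\limsup_{z\to y}\frac{|u(z)-u(y)|}{\dist(y,z)}.
\]
\end{Def}

A function whose slope is everywhere finite is continuous. For a $C^1$ function,
the slope is the norm of the gradient.

\section{The main result.}

Following \cite{Sorrentino}, let $\LL(M)$ be the set of Tonelli Lagrangians for
which the $1$-form
\[
\eta_L(x)=\frac{\partial L}{\partial v}(x,0)
\]
is closed; equivalently, its graph is a Lagrangian submanifold of ${\rm T}^*M$.
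The class $c_L=[\eta_L]$ is the \emph{Liouville class} of this graph.

\begin{mainTeo}[Sorrentino]
Let $L\in\LL(M)$, where $\dim M=d\geq1$. Assume that $\eta_L$ is of class $C^2$
and that $x\mapsto L(x,0)$ is of class $C^r$ for some $r\geq 2d-2$. Then
$(\cbA_{L,c_L},\bar\delta_{c_L})$ is totally disconnected.
\end{mainTeo}

If $L(x,v)=L(x,-v)$, and in particular if $L$ is mechanical, then $\eta_L=0$ and
the theorem concerns the zero cohomology class.

The Lagrangian enters the proof only through the following lemma. It expresses
the familiar link between $\delta_{c_L}$ and the Jacobi--Maupertuis metric
(compare \cite{Mather04,Sorrentino,FFR}).

\begin{Lem}\label{reduction}
Let $L\in\LL(M)$ and $U(x)=L(x,0)+\alpha(c_L)$.
\begin{itemize}
\item[\rm i)] $U\geq0$ on $M$, and $U=0$ on $\cA_{L,c_L}$.
\item[\rm ii)] There is a constant $C$ such that, for each $p\in M$, the
function $u=\delta_{c_L}(p,\cdot)$ satisfies $|\nabla u|\leq C\sqrt U$ on $M$.
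\end{itemize}
\end{Lem}

\begin{proof}
Put $\ell=L_{\eta_L}+\alpha(c_L)$, so that $h_{\eta_L,t}+\alpha(c_L)t$ is the
infimum of the action of $\ell$ in time $t$. On each fiber $\ell$ is strictly
convex, with a critical point at $v=0$. Hence $\ell(x,v)>\ell(x,0)=U(x)$ for
$v\neq0$.

i) At a minimum point $x_0$ of $U$ the constant loops minimize the action, so
$h_{\eta_L}(x_0,x_0)=\liminf_{t\to+\infty} t\,U(x_0)$. This is finite, so
$\min U=0$ and $\ell\geq0$.

Suppose that $U(x)>0$. Take a closed ball $B$ about $x$, of radius $\rho\leq1$,
on which $U>0$. There is $\kappa>0$ such that $\ell(y,v)\geq\kappa(1+\|v\|)$ for
$y\in B$: use compactness for $\|v\|\leq 1$, and convexity of
$\ell(y,\cdot)-U(y)$ for $\|v\|\geq1$. A loop at $x$ of duration at least $1$
either stays in $B$ or travels a length at least $\rho$ inside $B$. In both
cases its action is at least $\kappa\rho$. Thus $x\notin\cA_{L,c_L}$.

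ii) Let $\sigma_0=1+\max\sqrt U$. Taylor's formula in the fibers gives a
constant $C_0$ with $\ell(x,v)\leq U(x)+C_0\|v\|^2$ for $\|v\|\leq\sigma_0$.
Join $y$ to $z$ by a shortest geodesic $\gamma$, and run it in both directions
at constant speed $\sigma\in(0,\sigma_0]$. By \eqref{concat},
\[
|u(z)-u(y)|\leq \frac{2\dist(y,z)}{\sigma}\Big(\max_\gamma U+C_0\sigma^2\Big).
\]
Hence $|\nabla u|(y)\leq 2U(y)/\sigma+2C_0\sigma$. Take $\sigma=\sqrt{U(y)}$ if
$U(y)>0$, and let $\sigma\to0$ otherwise.
\end{proof}

The heart of the argument is a pointwise estimate, proved in section
\ref{secmain}.

\begin{mainLem}
Let $r\geq1$ be an integer, let $U\in C^r(M)$ be non-negative, and put
$Z=\{U=0\}$. Suppose that $u:M\to\R$ satisfies $|\nabla u|\leq C\sqrt U$ for
some constant $C$. Then, for every $x\in Z$,
\[
u(y)-u(x)=o\big(\dist(x,y)^{1+r/2}\big)\qquad\text{as } y\to x\text{ in } Z.
\]
\end{mainLem}

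\begin{Cor}\label{null}
If in addition $r\geq2d-2$, then $u(Z)$ has Lebesgue measure zero.
\end{Cor}

\begin{proof}
Otherwise there is a closed cube $Q_0$, in some chart, such that the compact set
$u(Z\cap Q_0)$ has measure $m>0$. Dividing repeatedly into $2^d$ equal cubes, we
find closed cubes $Q_0\supset Q_1\supset\cdots$, each with half the edge of the
previous one, such that $u(Z\cap Q_n)$ has measure at least $m2^{-nd}$. They
shrink to a point $x\in Z$. Since $1+r/2\geq d$, the Main Lemma at $x$ shows
that $u(Z\cap Q_n)$ lies in an interval of length $o(2^{-nd})$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Since $L$ is $C^2$, we may assume $r\geq1$ even when $d=1$. Fix
$p\in\cA_{L,c_L}$, with class $\bar p$ in the quotient, and let
$u=\delta_{c_L}(p,\cdot)$. By Lemma \ref{reduction} and Corollary \ref{null},
the set $u(\cA_{L,c_L})$ is null. This set is the range of the continuous
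function $\bar\delta_{c_L}(\bar p,\cdot)$ on $\cbA_{L,c_L}$. That function
therefore maps the connected component of $\bar p$ onto a null interval
containing $0$, that is, onto $\{0\}$. So the component is $\{\bar p\}$.
\end{proof}

\begin{Rem}
Taking $p=x$ in Lemma \ref{reduction}, we also obtain a local estimate, with no
relation required between $r$ and $d$. If $L\in\LL(M)$ and $L(\cdot,0)$ is
$C^r$, then at every $x\in\cA_{L,c_L}$
\[
\delta_{c_L}(x,y)=o\big(\dist(x,y)^{1+r/2}\big)
\qquad\text{as } y\to x\text{ in }\cA_{L,c_L}.
\]
\end{Rem}

\section{Proof of the Main Lemma.}\label{secmain}

We need one fact about polynomials, proved in section \ref{secpoly}. For
$a\in\R^d$ and $y$ in the orthant $\Omega=(0,+\infty)^d$, write
$y^a=y_1^{a_1}\cdots y_d^{a_d}$. The proposition bounds from below the
logarithmic gradient of a polynomial divided by a generic $y^a$.

\begin{Prop}\label{poly}
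Let $W_\e(y)$ be a non-zero real polynomial in $(y,\e)\in\R^d\times\R$, with
$W_\e(0)=0$ for all $\e$. For each $a$ in a dense subset of $\R^d$ there is
$\beta>0$ with the following property. For every $\e\in(0,\beta]$, there is a
neighborhood of $y=0$ in which
\begin{equation}\label{grad}
\max_{1\leq i\leq d}\left|\frac{y_i\,\partial_iW_\e(y)}{W_\e(y)}-a_i\right|>\beta
\qquad\text{whenever } W_\e(y)\neq0.
\end{equation}
\end{Prop}

\begin{proof}[Proof of the Main Lemma]
Put $k=1+r/2$ and work in a chart centered at $x$, with the Euclidean norm
$|\cdot|$. After subtracting a constant from $u$ and multiplying $U$ by a
positive constant, we have $u(0)=U(0)=0$ and $|\nabla u|\leq\sqrt U$ near $0$.

We may pass to subsequences and replace $u$ by $-u$. It is therefore enough to
prove that
\begin{equation}\label{goal}
\limsup_{n\to\infty}\frac{u(z_n)}{|z_n|^k}\leq0
\end{equation}
whenever $z_n\to0$ in $Z\setminus\{0\}$ and $z_n/|z_n|$ converges to a unit
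vector $e$. Rotate the coordinates so that $e\in\Omega$. Then $z_n\in\Omega$ for
large $n$.

Let $s(y)=y_1+\dots+y_d$, so that $y_i\leq|y|\leq s(y)$ on $\Omega$. Let $P$ be
the Taylor polynomial of $U$ of order $r$ at $0$, and set
\[
W_\e=P+2\e s^r.
\]
Choose $a$ and $\beta$ as in Proposition \ref{poly}, with all $a_i>0$ and
$A=a_1+\dots+a_d<r$. Put $\theta=k/(r-A)$, and note that $\theta>1/2$.

Now fix $\e\in(0,\beta]$. Since $U-P=o(|y|^r)$, we can choose $\rho>0$ so small
that
\begin{equation}\label{taylor}
U+\e s^r\leq W_\e\leq U+3\e s^r
\end{equation}
on the open simplex $\Delta=\{y\in\Omega:\ s(y)<\rho\}$, and that \eqref{grad}
also holds there. Our comparison function is the smooth positive function on
$\Delta$ given by
\[
G=\left(\frac{W_\e}{\e\,y^a}\right)^{\theta}
=s^k\left(\frac{W_\e}{\e s^r}\right)^{\theta}\left(\frac{s^A}{y^a}\right)^{\theta}.
\]
Both fractions on the right are at least $1$, and the second tends to $+\infty$
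at the points of $\partial\Omega\setminus\{0\}$. In particular,
\[
G\geq s^k\qquad\text{and}\qquad
G\geq s^k\left(\frac{W_\e}{\e s^r}\right)^{1/2}\geq s\sqrt{U/\e}.
\]
Logarithmic differentiation gives
\[
\partial_iG=\frac{\theta G}{y_i}\left(\frac{y_i\,\partial_iW_\e}{W_\e}-a_i\right),
\]
so $|\nabla G|>\beta G/(2s)$ by \eqref{grad}. With $K=2\sqrt\e/\beta$, we
conclude that
\begin{equation}\label{steep}
K|\nabla G|>\sqrt U\geq|\nabla u|\qquad\text{on }\Delta.
\end{equation}

\begin{Claim}
$u\leq KG$ on the set $D=\{y\in\Delta:\ G(y)\leq(\rho/2)^k\}$.
\end{Claim}

Indeed, $D\cup\{0\}$ is compact, because $s\leq\rho/2$ on $D$ and $G$ blows up
at $\partial\Omega\setminus\{0\}$. Suppose that $u-KG$ is positive somewhere on
$D$. Since $u-KG\leq u$ and $u$ tends to $0$ at the origin, $u-KG$ attains its
maximum over $D$ at some point $y\in D$. Move slightly from $y$ in the direction
$-\nabla G(y)$. Then $G$ decreases, so we stay in $D$, while $u-KG$ strictly
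increases by \eqref{steep}. This contradiction proves the claim.

Finally, $U(z_n)=0$, so for large $n$ inequality \eqref{taylor} gives
\[
G(z_n)\leq g(z_n),\qquad\text{where } g=\left(\frac{3s^r}{y^a}\right)^\theta.
\]
The function $g$ is continuous on $\Omega$ and homogeneous of degree $k$, so
$g(z_n)/|z_n|^k\to g(e)$. In particular $G(z_n)\to0$, and $z_n\in D$ for large
$n$. The claim yields
\[
\limsup_{n\to\infty}\frac{u(z_n)}{|z_n|^k}\leq K g(e)=\frac{2g(e)}{\beta}\sqrt\e .
\]
Neither $g$ nor $\beta$ depends on $\e$. Letting $\e\to0$, we obtain
\eqref{goal}.
\end{proof}

\section{Proof of a generic version of the Bochnak--\L ojasiewicz inequality.}
\label{secpoly}

The inequality of \cite{BL} bounds $|y|\,|\nabla W|/|W|$ from below near the
origin, for an analytic function $W$ vanishing there. Proposition \ref{poly} is
an analogue for $W_\e/y^a$, and the freedom to choose $a$ makes it elementary.
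The proof locates the limit values of a rational map by means of an algebraic
relation. This is a classical device; compare \cite{Jelonek}.

\begin{proof}[Proof of Proposition \ref{poly}]
Put $\tau_i=y_i\,\partial_iW_\e/W_\e$ and $\tau=(\tau_1,\dots,\tau_d)$. The
$d+2$ rational functions $\tau_1,\dots,\tau_d,\e,W_\e$ of the $d+1$ variables
$(y,\e)$ are algebraically dependent over $\R$. Thus there is a non-zero real
polynomial $R(t,\e,w)$ such that
\[
R\big(\tau(y,\e),\e,W_\e(y)\big)=0\qquad\text{whenever } W_\e(y)\neq0.
\]
Dividing $R$ by a power of $w$, we may assume that $R(t,\e,0)\not\equiv0$. Write
$R(t,\e,0)=\e^jS(t,\e)$, where $S$ is a polynomial with $S(t,0)\not\equiv0$.

The points $a$ with $S(a,0)\neq0$ are dense in $\R^d$. Given such an $a$, choose
$\beta>0$ so that $S$ has no zero on $Q\times[0,\beta]$, where
$Q=\{t:\ \max_i|t_i-a_i|\leq\beta\}$. Fix $\e\in(0,\beta]$. Then $R(\cdot,\e,0)$
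has no zero on the compact cube $Q$, and so neither has $R(\cdot,\e,w)$ for
small $|w|$. Since $W_\e(y)\to0$ as $y\to0$, it follows that
$\tau(y,\e)\notin Q$ for all $y$ near $0$ with $W_\e(y)\neq0$. This is
\eqref{grad}.
\end{proof}

\end{document}
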